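\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,slashed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BK{\mathbb K}
\def\Qbar{\overline{\BQ}}
\def\calI{\mathcal I}
\def\calS{\mathcal S}
\def\calD{\mathcal D}
\def\calE{\mathcal E}
\def\calO{\mathcal O}
\def\Li{\operatorname{Li}}
\def\Res{\operatorname{Res}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\R{\operatorname{R}}
\def\bb{\mathsf b}
\def\sfs{\mathsf s}
\def\sfm{\mathsf m}
\def\im{\mathsf i}
\def\cD{\slashed{\operatorname{D}}}

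\begin{document}
\title[Multi-dimensional state-integrals at rational points]{Multi-dimensional
state-integrals and their Taylor series at rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Kashaev expressed the values of 1-dimensional
state-integrals at rational points through the Rogers dilogarithm, the cyclic
dilogarithm and finite state-sums. We do this for absolutely convergent
state-integrals of any dimension, and for their whole Taylor series. For
generic parameters the Taylor series is a sum, over the solutions of the
gluing equations, of products of two perturbative series at roots of unity.
This formula can fail at special parameters, where solutions escape to
infinity, and we give a corrected form that holds for all parameters. The
proof rests on the observation that positivity of angles is an $L^2$
condition on a holomorphic form.
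\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{State-integrals and rational points}

A state-integral is the integral of a Gaussian times a product of Faddeev's
quantum dilogarithms $\Phi_\bb$ \cite{Fa}. Such integrals are the partition
functions of the Teichm\"uller TQFT \cite{AK} and of complex Chern--Simons
theory \cite{DGLZ,DG1}. They are holomorphic in $\bb$, but they have an
arithmetic description when $\bb^2$ is rational. This was shown by
Garoufalidis and Kashaev \cite[Thm.1.1]{GK} for
\begin{equation}\label{eq.IAB}
\calI_{A,B}(\bb)=\int_{\BR+\im\epsilon}\Phi_\bb(x)^Be^{-A\pi\im x^2}dx,
\qquad B>A>0,
\end{equation}
whose value at such a point is a finite sum over the roots of
$(-z)^A=(1-z)^B$. Their paper postpones two problems. One is the evaluation
of integrals in several variables, which are the ones that a general ideal
triangulation produces. The other is to express the Taylor series at a
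rational point by the loop invariants of Dimofte--Garoufalidis; see
\cite[Rem.1.8]{GK} and \cite{DG2}. We solve both.

The expected answers are known. For the first problem, the answer is the
Bethe sum formula of Closset--Kim--Willett \cite{CKW1,CKW2}, obtained in
higher rank by physical arguments. For the second, Garoufalidis and Zagier
\cite[Sec.3]{GZ} found bilinear formulas for the simplest knots, whose
integrals are 1-dimensional, by inserting asymptotic expansions into the
factorization of \cite{GKq}; see also \cite{Wh}. For more recent work around
\eqref{eq.IAB} and the method of \cite{GK}, see \cite{GRW,FG}. We know of no
proof of either formula for general integrals in several variables. The
difficulty is that the contour shift of \cite{GK} cannot simply be repeated.
After one integration the integrand is a sum over algebraic branches, whose
terms have singularities that are hard to locate.

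We now define the integrals. Put
\[
\phi_\bb(x)=\Phi_\bb(x+c_\bb),\qquad c_\bb=\tfrac{\im}{2}(\bb+\bb^{-1}).
\]
For $\bb>0$ this function is holomorphic in the lower half-plane. Its other
properties are collected in Appendix~\ref{sec.QDL}. Fix a symmetric
$r\times r$ integer matrix $A$, nonzero vectors
$\ell_1,\dots,\ell_n\in\BZ^r$ that span $\BR^r$ (repetitions are allowed),
and $\lambda\in\BR^r$. For parameters $(u,w)\in\BC^r\times\BC^n$ let
\begin{equation}\label{eq.I}
\begin{aligned}
f_\bb(x;u,w)&=e^{-\pi\im\,x\cdot Ax+2\pi\im\,u\cdot x}
\prod_{j=1}^n\phi_\bb(\ell_j\cdot x+w_j),\\
\calI(\bb;u,w)&=\int_{\BR^r+\im\lambda}f_\bb(x;u,w)\,dx .
\end{aligned}
\end{equation}
Rational $A$ and $\ell_j$ reduce to this case by rescaling $x$, and factors
$\Phi_\bb^{-1}$ reduce to it by the inversion relation \eqref{eq.inv}. If the
$\ell_j$ do not span, the integral never converges absolutely.

Throughout, $M$ and $N$ are coprime positive integers, and
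\[
\bb_0=\sqrt{M/N},\quad \sfs=\sqrt{MN},\quad \kappa=2\pi\im MN,\quad
N_+=N,\quad N_-=M,\quad \zeta_\pm=e^{2\pi\im\bb_0^{\pm2}} .
\]
Let $\calD$ be the set of $(u,w)$ for which the contour lies below the poles,
that is $\Im w_j+\ell_j\cdot\lambda<0$ for all $j$, and for which
\eqref{eq.I} converges absolutely at $\bb=\bb_0$. By Lemma~\ref{lem.conv},
$\calD$ is open and convex, and $\calI$ is holomorphic near
$\{\bb_0\}\times\calD$.

\subsection{Dilogarithms and gluing equations}

The Rogers dilogarithm and the cyclic dilogarithm are
\[
\R(z)=\Li_2(z)+\tfrac12\log z\log(1-z)-\frac{\pi^2}{6},\qquad
\cD_N(\theta;\zeta)=\prod_{k=1}^N(1-\zeta^k\theta)^{k/N}.
\]
We will use the following form of \cite[Thm.1.9]{GK}. With
$\log z=2\pi\sfs x$,
\begin{equation}\label{eq.GK}
\phi_{\bb_0}(x)=
\frac{(1-z)\exp\bigl(-(\Li_2(z)+\log z\log(1-z))/\kappa\bigr)}
{\cD_N(e^{2\pi\bb_0x};\zeta_+)\,\cD_M(e^{2\pi x/\bb_0};\zeta_-)} .
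\end{equation}
Here all multivalued functions are continued along a common path from
$\Re x\ll0$. The same convention applies below to each factor of $f_{\bb_0}$.

For $x\in\BC^r$ define the \emph{shapes} and their roots by
\[
z_j=e^{2\pi\sfs(\ell_j\cdot x+w_j)},\qquad
\theta_j^\pm=e^{2\pi\bb_0^{\pm1}(\ell_j\cdot x+w_j)},\qquad
(\theta_j^\pm)^{N_\pm}=z_j .
\]
Write $f(x)=f_{\bb_0}(x;u,w)$. The functional equations \eqref{eq.shift} give
\begin{align}
g_k(x)&:=\frac{f(x+\im\sfs e_k)}{f(x)}
=(-1)^{MNA_{kk}}e^{2\pi\sfs(Ax-u)_k}\prod_j(1-z_j)^{-\ell_{jk}},
\label{eq.g}\\
a_m^\pm(x)&:=\frac{f(x+\im\bb_0^{\pm1}m)}{f(x)}
=\frac{e^{\pi\im\bb_0^{\pm2}m\cdot Am+2\pi\bb_0^{\pm1}m\cdot(Ax-u)}}
{\prod_j(\zeta_\pm\theta_j^\pm;\zeta_\pm)_{\ell_j\cdot m}},
\qquad m\in\BZ^r. \label{eq.a}
\end{align}
The \emph{gluing equations} are $g_1=\dots=g_r=1$, with $z_j\ne1$ for all
$j$. Let $\calS\subset\BC^r/\im\sfs^{-1}\BZ^r$ be their set of solutions. The
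Jacobian matrix of $\log g$ is $2\pi\sfs H$, where
\[
H(x)=A+\sum_j\frac{z_j}{1-z_j}\,\ell_j\ell_j^{\,t}.
\]
We call $(u,w)$ \emph{tame} if $\log|z_j|$ and $\log|1-z_j|$ are uniformly
bounded over all solutions with parameters in some neighborhood of $(u,w)$.
We call it \emph{regular} if it is tame and $\det H\ne0$ on $\calS$.
Lemma~\ref{lem.trop} gives a combinatorial test for tameness.

At a solution $x$, the vector $\rho$ defined by
$\pi\im\rho=2\pi\sfs(Ax-u)-\sum_j\ell_j\log(1-z_j)$ is integral, and
$a_m^\pm(x)$ depends only on $m$ modulo $N_\pm$. Put
\begin{align}
V(x)&=\sum_j\Bigl(\R(z_j)+\frac{\pi^2}6+\pi\sfs w_j\log(1-z_j)\Bigr)
+\pi^2\sfs\,(2\sfs u-\im\rho)\cdot x,\label{eq.V}\\
C(x)&=\frac{e^{-V(x)/\kappa}}{(\im\sfs)^r\det H(x)}
\prod_j\frac{1-z_j}{\cD_N(\theta_j^+;\zeta_+)\cD_M(\theta_j^-;\zeta_-)},
\label{eq.C}\\
G^\pm(x)&=\sum_{m\in(\BZ/N_\pm\BZ)^r}a_m^\pm(x).\notag
\end{align}

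\subsection{Evaluation of state-integrals}

\begin{theorem}\label{thm.1}
{\rm(a)} There is a nonzero Laurent polynomial $\Delta$ in the variables
$e^{2\pi\sfs u_k}$, $e^{2\pi\sfs w_j}$ such that $(u,w)$ is regular whenever
$\Delta\ne0$.

{\rm(b)} If $(u,w)\in\calD$ is regular, then $\calS$ is finite and
\begin{equation}\label{eq.thm1}
\calI(\bb_0;u,w)=\sum_{x\in\calS}C(x)\,G^+(x)\,G^-(x).
\end{equation}
Each term is independent of the representative of $x$ in $\BC^r$.
\end{theorem}

The integrals \eqref{eq.IAB} have regular parameters, so this contains the
evaluation in \cite{GK}; see Section~\ref{sub.ex}.

\subsection{The Taylor series}

We let the parameters move with $\bb$ in the way that angles and descendants
do. For $\mu^\pm\in\BC^r$ and $\nu^\pm\in\BC^n$ put
\[
u(\bb)=\im(\mu^+\bb+\mu^-\bb^{-1}),\quad
w(\bb)=\im(\nu^+\bb+\nu^-\bb^{-1}),\quad
\calI(\bb)=\calI(\bb;u(\bb),w(\bb)).
\]
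We write $(u,w)$ for the value at $\bb_0$, which can be any point of
$\BC^{r+n}$. The two expansion variables are
\[
\hbar_\pm=2\pi\im\,(\bb^{\pm2}-\bb_0^{\pm2}).
\]
With $B_k$ the Bernoulli polynomials, define
\begin{align*}
\Lambda_\pm(\eta,\hbar;\theta,\nu)&=\sum_{\substack{k,l\ge0\\k+l\ge2}}
\frac{(N_\pm\hbar)^{k-1}\eta^l}{k!\,l!}\sum_{m=1}^{N_\pm}
B_k\Bigl(\frac{m+\nu}{N_\pm}\Bigr)\Li_{2-k-l}(\zeta_\pm^m\theta),\\
\Psi_x^\pm(\eta,\hbar)&=\exp\Bigl(\frac{\eta\cdot A\eta}{2\hbar}
-\mu^\pm\cdot\eta+\sum_j\Lambda_\pm(\ell_j\cdot\eta,\hbar;\theta_j^\pm,\nu_j^\pm)\Bigr).
\end{align*}
Only polylogarithms of index $\le0$ occur, and these are rational functions.
The part of $\log\Psi_x^\pm$ that is singular in $\hbar$ is
$(\frac12\eta\cdot H\eta+O(\eta^3))/\hbar$. So when $\det H\neq0$, the formal
Gaussian integral
\begin{equation}\label{eq.FGI}
\langle\Psi\rangle=
\exp\Bigl(-\frac\hbar2\,\partial_\eta\cdot H^{-1}\partial_\eta\Bigr)
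\bigl(e^{-\eta\cdot H\eta/2\hbar}\,\Psi\bigr)\Big|_{\eta=0}
\end{equation}
defines a series
$\varphi_x^\pm(\hbar)=\langle\Psi_x^\pm\rangle\in1+\hbar\,\BC[\![\hbar]\!]$.
The \emph{perturbative series} of a solution $x$ at $\zeta_\pm$ is
\[
G^\pm(x;\hbar)=\sum_{m\in(\BZ/N_\pm\BZ)^r}a_m^\pm(x)\,
\varphi^\pm_{x+\im\bb_0^{\pm1}m}(\hbar).
\]
Up to normalization this is the construction of \cite[Sec.2]{DG2}, where the
$\ell_j$ are the standard basis and $A$ comes from a Neumann--Zagier datum.

\begin{theorem}\label{thm.2}
If $(u,w)\in\calD$ is regular, then the Taylor series of $\calI(\bb)$ at
$\bb_0$ is
\begin{equation}\label{eq.thm2}
\sum_{x\in\calS}C(x)\,G^+(x;\hbar_+)\,G^-(x;\hbar_-).
\end{equation}
In particular, this formal series in $\bb-\bb_0$ converges.
\end{theorem}

\subsection{Arbitrary parameters}

One would like to drop the hypothesis of regularity. As it stands,
\eqref{eq.thm1} is then false, even when $\calS$ is finite and
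$\det H\neq0$ on it; see \eqref{eq.counter}. The correct statement counts the
solutions of a deformed system. Choose $(\dot u,\dot w)\in\BZ^{r+n}$ such
that $\Delta$ does not vanish identically on the line
\begin{equation}\label{eq.line}
(u,w)+\frac{\epsilon}{2\pi\sfs}(\dot u,\dot w).
\end{equation}
We move along this line by adding $\epsilon(\dot u,\dot w)/(2\pi\im M)$ to
$(\mu^+,\nu^+)$. Let $\BK$ be the ring generated by $\Qbar$, $\pi^{-1}$ and
all logarithms of nonzero algebraic numbers. We set $\R(z)=0$ for
$z=0,1,\infty$.

\begin{theorem}\label{thm.3}
Let $(u,w)$ be any point of $\calD$, and let $k\ge0$.

{\rm(a)} For small $\epsilon>0$ the parameter \eqref{eq.line} is regular and
the solutions form finitely many branches. The contribution of each branch to
the coefficient of $(\bb-\bb_0)^k$ in \eqref{eq.thm2} has an asymptotic
expansion in terms $\epsilon^a(\log\epsilon)^l$, with $a\in\BC$ and
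$l\in\BN$. The coefficient of $(\bb-\bb_0)^k$ in $\calI(\bb)$ is the sum of
the constant terms of these expansions.

{\rm(b)} Suppose that $\mu^\pm$ and $\nu^\pm$ are rational. There is a finite
set $\Sigma\subset\mathbb P^1(\Qbar)^n$, independent of $M$, $N$ and $k$,
such that this coefficient lies in
\[
\sum_{z\in\Sigma}\exp\Bigl(\frac{\im}{2\pi MN}\sum_{j=1}^n\R(z_j)\Bigr)\,\BK .
\]
The points of $\Sigma$ are limits of shapes along the branches in {\rm(a)}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm.3} allows multiple solutions, positive-dimensional sets of
solutions, and degenerate shapes. The branch of $\R$ in (b) is irrelevant,
since changing it multiplies the exponential by an algebraic number.
\end{remark}

\begin{remark}
For the state-integral of a cusped hyperbolic 3-manifold one hopes that only
nondegenerate shapes contribute, so that the sum runs over representations of
the fundamental group; compare \cite[Rem.1.6]{GK}. Our theorems exclude
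degenerate shapes when the parameter is tame. Otherwise they compute the
contribution of the escaping branches, but we do not decide whether it can be
nonzero for a manifold.
\end{remark}

Theorem~\ref{thm.1} is deduced in Section~\ref{sec.quasi} from a version of
\cite[Lem.2.1]{GK} in several variables. The sum over algebraic branches that
appears after each integration is the trace of a square-integrable
holomorphic form. It is therefore holomorphic, although its terms are not.
The use of traces in this way goes back to Abel; see \cite{Gr}.
Theorems~\ref{thm.2} and~\ref{thm.3} are proved in Sections~\ref{sec.taylor}
and~\ref{sec.all}.

\section{Integrals of quasi-periodic functions of several variables}
\label{sec.quasi}

\subsection{Lemmas from complex analysis}\label{sub.lemmas}

We begin with a residue formula on a curve. Let $Y$ be a smooth affine
complex curve, possibly disconnected. Its \emph{punctures} are the points
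added in its smooth compactification. Let $X$ and $g$ be regular functions on
$Y$ such that $X$, $g$, $dX$ and $dg$ vanish nowhere. Put
\[
\widetilde Y=\{(p,x)\in Y\times\BC\mid X(p)=e^{2\pi x}\},\qquad
\Gamma=\{(p,x)\in\widetilde Y\mid x\in\BR\},
\]
and orient $\Gamma$ by increasing $x$.

\begin{lemma}\label{lem.curve}
Let $\omega$ be a holomorphic $1$-form on $\widetilde Y$ with
$\omega(p,x+\im)=g(p)\,\omega(p,x)$. Suppose that $g\ne1$ on $\Gamma$ and at
the punctures, and that for some $\delta\in(0,1)$
\begin{equation}\label{eq.L2curve}
\int_Y|\omega|^2\,|g|^{-2\Im x}\,
e^{2\delta(|\log|g||+|\log|X||)}<\infty .
\end{equation}
Then $\omega$ is absolutely integrable on $\Gamma$, and
\[
\int_\Gamma\omega=\sum_{p\in Y,\ g(p)=1}
\frac{\omega}{\frac{\im}{2\pi}\,d\log g}(p).
\]
\end{lemma}

\begin{proof}
Near a puncture choose a coordinate $t$ such that $X$, or $X$ minus its value
at the puncture, is a power of $t$. Then $\Gamma$ consists there of finitely
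many radial segments. We claim that
\begin{equation}\label{eq.point}
|\omega/dt|\,|g|^{-\Im x}=O(|t|^{\delta-1}).
\end{equation}
Suppose first that $X$ and $g$ are finite and nonzero at the puncture. Then
$x$ has a holomorphic branch on the whole disk. On this branch $\omega$ is a
square-integrable holomorphic form on a punctured disk, so it extends across
$t=0$, and \eqref{eq.point} follows.

Otherwise the exponential in \eqref{eq.L2curve} is at least
$c|t|^{-2\delta}$ with $c>0$. On the disk $|t-t_0|<|t_0|/2$ choose the branch
of $x$ with $0\le\Im x(t_0)<1$, and put $L=\log|g(t_0)|$. On this disk
$\Im x$ and $\log|g|-L$ are bounded independently of $t_0$. Hence the left
side of \eqref{eq.point} is comparable to the modulus of the holomorphic
function $e^{\im Lx}\omega/dt$. The mean value inequality bounds the square
of that modulus at $t_0$ by a constant times $|t_0|^{-2}|t_0|^{2\delta}$.
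This proves \eqref{eq.point}, and with it the absolute convergence.

Now apply the residue theorem to $\omega/(1-g)$ on the part of
$\widetilde Y$ where $0\le\Im x\le1$, with the disks $|t|<\epsilon$ removed.
By quasi-periodicity, the boundary arcs on $\Im x=0$ and $\Im x=1$ together
give the integral of $\omega$ over the truncated $\Gamma$. The remaining
boundary covers each circle $|t|=\epsilon$ once. There
\[
|1-g|\ge c\max(1,|g|)\ge c\,|g|^{\Im x},
\]
because $g\neq1$ at the puncture. By \eqref{eq.point} the circles contribute
$O(\epsilon^\delta)$. There is one simple pole over each point with $g=1$,
and $2\pi\im$ times its residue is $-2\pi\im\,\omega/dg$.
\end{proof}

We pass to several variables. Identify $T=\BC^n/\im\BZ^n$ with
$(\BC^\times)^n$ by $X_k=e^{2\pi x_k}$. Let $F$ be a meromorphic function on
$\BC^n$ with
\[
F(x+\im e_k)=g_k(X)F(x),\qquad k=1,\dots,n,
\]
where the $g_k$ are rational functions. Put $J_0=1$ and
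$J_k=\det\bigl(\frac{\im}{2\pi}\partial_{x_l}\log g_j\bigr)_{j,l\le k}$. Fix
$r\le n$ and assume the following.
\begin{itemize}
\item[(H1)] There is a nonempty affine Zariski open set $\Omega\subset T$
over which $F$ is holomorphic, and on which $g_1,\dots,g_n,J_1,\dots,J_r$ are
regular and nowhere zero.
\item[(H2)] For some $\delta\in(0,\frac12)$ the periodic function
\[
\sfm(x)=|F(x)|\prod_{k=1}^n|g_k|^{-\Im x_k}\,
e^{\delta(|\log|g_k||+|\log|X_k||)}
\]
is square-integrable on $T$ for Lebesgue measure in $x$.
\end{itemize}
For $0\le k\le r$ let
$\pi_k=(g_1,\dots,g_k,X_{k+1},\dots,X_n)\colon\Omega\to(\BC^\times)^n$. For
$v\in\BC^n$ put
\begin{equation}\label{eq.W}
W_k(v)=\sum_{\pi_k(x)=e^{2\pi v}}
\frac{F(x)\,e^{2\pi\im(v_1x_1+\dots+v_kx_k)}}{J_k(x)} .
\end{equation}
Each term is evaluated at a lift with $x_j=v_j$ for $j>k$, and does not
depend on the lifts of the other coordinates. By (H1) the map $\pi_k$ is
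\'etale. So it is a finite covering, of some degree $d_k$, over the
complement of a hypersurface. Thus $W_k$ is holomorphic outside an analytic
hypersurface $Z_k\subset\BC^n$.

\begin{lemma}\label{lem.trace}
On the tube $\max_j|\Im v_j|<\delta$, the function $W_k$ extends
holomorphically across $Z_k$. On the tube $\max_j|\Im v_j|\le\delta/2$, the
extension is $O(e^{-2\pi\delta\|\Re v\|_1})$.
\end{lemma}

\begin{proof}
The modulus of the numerator in \eqref{eq.W} is
\begin{equation}\label{eq.modulus}
|F|\prod_{j\le n}|g_j|^{-\Im x_j}\prod_{j\le k}|X_j|^{-\Im v_j}
\prod_{j>k}|g_j|^{\Im v_j}.
\end{equation}
Also $2\pi\|\Re v\|_1=\sum_{j\le k}|\log|g_j||+\sum_{j>k}|\log|X_j||$. So on
the first tube \eqref{eq.modulus} is at most
$\sfm(x)e^{-2\pi\delta\|\Re v\|_1}$. The real Jacobian of $x\mapsto v$ is
$|J_k|^2$, and $v\mapsto e^{2\pi v}$ is injective on the tube.
Cauchy--Schwarz and a change of variables give
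\[
\int_{\rm tube}|W_k(v)|^2e^{4\pi\delta\|\Re v\|_1}\le d_k\int_T\sfm^2<\infty .
\]
A locally square-integrable holomorphic function extends across an analytic
hypersurface. The pointwise bound follows from the mean value inequality.
\end{proof}

From now on $W_k$ denotes the extension. Note that $W_0=F$.

\begin{proposition}\label{prop.main}
Assume {\rm(H1)} and {\rm(H2)}. For $\max_j|\Im v_j|<\delta/2$ we have
\[
\int_{\BR^r}F(x_1,\dots,x_r,v_{r+1},\dots,v_n)\,
e^{2\pi\im(v_1x_1+\dots+v_rx_r)}\,dx_1\cdots dx_r=W_r(v).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.trace} and Fubini's theorem, it suffices to show for
$1\le k\le r$ that
\begin{equation}\label{eq.step}
\int_\BR W_{k-1}(v_1,\dots,v_{k-1},x,v_{k+1},\dots,v_n)\,
e^{2\pi\im v_kx}dx=W_k(v).
\end{equation}
Both sides are holomorphic, so it is enough to treat almost every $v$.

Let $v'=(v_j)_{j\ne k}$. Let $Y\subset\Omega$ be defined by
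$g_j=e^{2\pi v_j}$ for $j<k$ and $X_j=e^{2\pi v_j}$ for $j>k$. Since
$\pi_{k-1}$ and $\pi_k$ are \'etale, $Y$ is a smooth affine curve on which
$dX_k$ and $dg_k$ vanish nowhere. Consider the form
\[
\omega_0=F(x)\,e^{2\pi\im(v_1x_1+\dots+v_{k-1}x_{k-1})}\,\frac{dx_k}{J_{k-1}} .
\]
By \eqref{eq.modulus}, the integrand of \eqref{eq.L2curve} for
$(\omega_0,X_k,g_k)$ is at most $\sfm^2|J_{k-1}|^{-2}|dx_k|^2$. The integral
of this over $Y$, and then over $v'$, is at most $\int_T\sfm^2$. So
\eqref{eq.L2curve} holds for almost every $v'$. Fix such a $v'$, for which
the line with coordinate $v_k$ lies in neither $Z_{k-1}$ nor $Z_k$.

Put $\omega=e^{2\pi\im v_kx_k}\omega_0$ and $g=e^{-2\pi v_k}g_k$. Then
\[
|\omega|\,|g|^{-\Im x_k}=|\omega_0|\,|g_k|^{-\Im x_k}\,|X_k|^{-\Im v_k}.
\]
Hence $(\omega,X_k,g)$ satisfies \eqref{eq.L2curve} with $\delta/2$ in place
of $\delta$. For almost every $v_k$ we have $g\ne1$ on $\Gamma$ and at the
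punctures, and $v\notin Z_k$. Apply Lemma~\ref{lem.curve}. The integral
$\int_\Gamma\omega$ is the left side of \eqref{eq.step}. The Schur complement
formula gives $\frac{\im}{2\pi}d\log g=(J_k/J_{k-1})\,dx_k$ on $Y$, so the
sum in the lemma is $W_k(v)$.
\end{proof}

\subsection{Regular parameters}

We return to the notation of the introduction. If $\Im z_j>0$ for all $j$,
then $\Im\frac{z_j}{1-z_j}>0$. Since the $\ell_j$ span, $\Im H$ is then
positive definite. Therefore
\begin{equation}\label{eq.minors}
\text{all principal minors of $H$ are nonzero when all $\Im z_j>0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.1}{\rm(a)}]
The function $g_ke^{2\pi\sfs u_k}$ does not depend on $u$. Consider
\[
(e^{2\pi\sfs x},e^{2\pi\sfs w})\longmapsto
\bigl((g_ke^{2\pi\sfs u_k})_k,\ e^{2\pi\sfs w}\bigr).
\]
This is a morphism from the open subset of $(\BC^\times)^{r+n}$ where all
$z_j\ne1$ to $(\BC^\times)^{r+n}$. Its fiber over
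$(e^{2\pi\sfs u},e^{2\pi\sfs w})$ is $\calS$. Its Jacobian in logarithmic
coordinates is $\det H$, which is not identically zero by \eqref{eq.minors}.
So it is a finite \'etale covering over the complement of a hypersurface
$\Delta=0$. Over this complement, properness gives tameness and \'etaleness
gives $\det H\neq0$.
\end{proof}

At a regular parameter $\calS$ is compact and discrete, hence finite. By the
implicit function theorem its points move holomorphically with the parameter,
and by tameness no other solutions appear. So the regular parameters form an
open set, on which $\sum_{x}f(x)/\det H(x)$ is holomorphic when the sum is
taken over the solutions modulo $\im\sfs\BZ^r$.

\begin{lemma}\label{lem.trop}
Let $\mathsf T\subset\BR^2$ be the union of the closed rays spanned by
$(-1,0)$, $(0,-1)$ and $(1,1)$. Suppose that $(\xi,\eta)=0$ is the only
solution in $\BR^r\times\BR^n$ of
\[
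A\xi=\sum_j\eta_j\ell_j,\qquad(\ell_j\cdot\xi,\eta_j)\in\mathsf T
\quad(j=1,\dots,n).
\]
Then every parameter is tame, for all $M$ and $N$.
\end{lemma}

\begin{proof}
For $z\ne0,1$ the point $(\log|z|,\log|1-z|)$ is within a bounded distance of
$\mathsf T$. So for a solution with bounded parameters, $\xi=2\pi\sfs\Re x$
and $\eta_j=\log|1-z_j|$ satisfy the above conditions up to a bounded error.
If they were unbounded, a limit of $(\xi,\eta)/\|(\xi,\eta)\|$ would be a
nonzero solution.
\end{proof}

\subsection{Application to state-integrals: proof of Theorem~\ref{thm.1}}

Let $\widetilde\calS$ be the preimage of $\calS$ in $\BC^r/\im\sfs\BZ^r$. We
will show that for regular $(u,w)\in\calD$,
\begin{equation}\label{eq.bethe}
\calI(\bb_0;u,w)=(\im\sfs)^{-r}\sum_{x\in\widetilde\calS}\frac{f(x)}{\det H(x)} .
\end{equation}

\begin{lemma}\label{lem.b1}
Equation \eqref{eq.bethe} holds when $M=N=1$.
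\end{lemma}

\begin{proof}
Translating $x$ by $\im\lambda$ replaces $(u,w_j)$ by
$(u-\im A\lambda,w_j+\im\ell_j\cdot\lambda)$ and multiplies both sides by the
same constant. So we may take $\lambda=0$. Suppose first that
\begin{equation}\label{eq.angles}
\Im u=-\sum_j\alpha_j\ell_j,\quad\Im w_j=-\beta_j,\qquad
\alpha_j>0,\quad\beta_j>0,\quad\alpha_j+\beta_j<1 .
\end{equation}
The numbers $\pi\alpha_j$, $\pi\beta_j$, $\pi(1-\alpha_j-\beta_j)$ play the
role of the positive angles of \cite{AK}. Such parameters form a nonempty
open set, which lies in $\calD$ by Lemma~\ref{lem.conv}.

Number the $\ell_j$ so that $\ell_1,\dots,\ell_r$ are independent. For
$x=(x',x'')\in\BC^r\times\BC^{n-r}$ let
\[
F(x)=f_1\bigl(x';u,w+(0,x'')\bigr)\exp\Bigl(2\pi\sum_{j>r}\alpha_jx_j\Bigr).
\]
Let $z_j$ be the shapes for the parameter $w+(0,x'')$. The map $x\mapsto z$
is a finite covering $T\to(\BC^\times)^n$. The multipliers of $F$ are
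\eqref{eq.g} for $k\le r$, and $e^{2\pi\im\alpha_k}/(1-z_k)$ for $k>r$. Up to
a power of $\im$, the $J_k$ are principal minors of $H$. By
\eqref{eq.minors}, (H1) holds with
$\Omega=\{z_j\ne1\text{ for all }j,\ J_1\cdots J_r\ne0\}$.

Let $D(z)=\Im\Li_2(z)+\log|z|\arg(1-z)$ be the Bloch--Wigner function, which
is bounded. For $y\in\BC$ and $z=e^{2\pi y}$, Equation \eqref{eq.GK} gives
\[
\phi_1(y)=e^{\frac{\im}{2\pi}\Li_2(z)}(1-z)^{\im y-1},\qquad
|\phi_1(y)|=e^{-D(z)/2\pi}\,|1-z|^{-1-\Im y}.
\]
The Gaussian factor of $F$ and its multipliers contribute
$e^{-2\pi\Im u\cdot\Re x'}$ to $|F|\prod_k|g_k|^{-\Im x_k}$. Together,
\[
|F|\prod_k|g_k|^{-\Im x_k}=\mathrm{const}\cdot
\prod_{j=1}^ne^{-D(z_j)/2\pi}\,|z_j|^{\alpha_j}\,|1-z_j|^{\beta_j-1}.
\]
Lebesgue measure on $T$ corresponds to a multiple of
$\prod_j|dz_j|^2/|z_j|^2$. The three inequalities in \eqref{eq.angles} say
exactly that $|z|^{\alpha_j}|1-z|^{\beta_j-1}$ is square-integrable for
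$|dz|^2/|z|^2$ at $0$, $1$ and $\infty$. The inequalities are strict, and
$\log|g_k|$, $\log|X_k|$ are affine functions of the $\log|z_j|$ and
$\log|1-z_j|$. So (H2) holds for small $\delta$.

The image of the hypersurface $J_1\cdots J_r=0$ under
$(g_1,\dots,g_r,X_{r+1},\dots,X_n)$ has dimension less than $n$. So for
generic $v=(v',v'')$ the sum $W_r(v)$ runs over all solutions for the
parameter $(u+v',w+(0,v''))$. For small generic $v$,
Proposition~\ref{prop.main} is therefore \eqref{eq.bethe} at this parameter,
multiplied by $\exp(2\pi\sum_{j>r}\alpha_jv_j)$. If $(u,w)$ is regular, we
may let $v\to0$. This proves \eqref{eq.bethe} for the regular parameters that
satisfy \eqref{eq.angles}.

Since $\calD$ is convex, $\calD\setminus\{\Delta=0\}$ is connected. Both
sides of \eqref{eq.bethe} are holomorphic there, so they agree there. By
continuity they agree at all regular points of $\calD$.
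\end{proof}

The general case reduces to this one. Let $\iota=(m,m')$ run over
$0\le m<N$, $0\le m'<M$. Define a new datum, with $MNn$ factors, by
\[
\hat A=MNA,\quad\hat\ell_{j\iota}=\ell_j,\quad\hat\lambda=\lambda/\sfs,\quad
\hat u=\sfs u,\quad\hat w_{j\iota}=(w_j-\im\bb m-\im\bb^{-1}m')/\sfs .
\]
The multiplication formula \eqref{eq.mult} gives
\begin{equation}\label{eq.hat}
f_\bb(x;u,w)=\hat f_{\bb/\bb_0}(x/\sfs;\hat u,\hat w).
\end{equation}
Take $\bb=\bb_0$. Then the new datum is evaluated at the point $1$, and
$(\hat u,\hat w)\in\hat\calD$ if $(u,w)\in\calD$. For fixed $j$, the new
shapes $\hat z_{j\iota}$ are the $MN$ distinct $MN$-th roots of $z_j$. Hence
$\hat\calS=\widetilde\calS/\sfs$ and $\hat H=MN\cdot H$.

\begin{lemma}\label{lem.hat}
If $(u,w)$ is regular, then so is $(\hat u,\hat w)$.
\end{lemma}

\begin{proof}
Only tameness needs proof. Perturb $\hat u$ by $O(\epsilon)$, and perturb
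each $2\pi\hat w_{j\iota}$ by $\epsilon_{j\iota}=O(\epsilon)$. Let $x/\sfs$
be a solution, with shapes $\hat z_{j\iota}$. For each $j$ choose $\iota_j$
minimizing $|1-\hat z_{j\iota}|$, and put $z_j'=\hat z_{j\iota_j}^{MN}$. This
is the $j$-th shape of $x$ for the original datum, with a parameter
$w_j'=w_j+O(\epsilon)$.

The ratio of two of the $\hat z_{j\iota}$ is close to a nontrivial $MN$-th
root of unity. So those with $\iota\ne\iota_j$ stay outside a fixed disk
around $1$. Therefore, uniformly in $x$,
\[
\frac{1-z_j'}{\prod_\iota(1-\hat z_{j\iota})}=\prod_{\iota\ne\iota_j}
\frac{1-\hat z_{j\iota}e^{\epsilon_{j\iota_j}-\epsilon_{j\iota}}}
{1-\hat z_{j\iota}}=1+O(\epsilon).
\]
It follows that $x$ solves the original gluing equations for a parameter
$(u',w')=(u,w)+O(\epsilon)$. By tameness, $\log|z_j'|$ and $\log|1-z_j'|$ are
bounded. Hence so are $\log|\hat z_{j\iota}|$ and
$\log|1-\hat z_{j\iota}|$.
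\end{proof}

Lemma~\ref{lem.b1} for the new datum is now \eqref{eq.bethe}.

It remains to rewrite the sum. Since $\bb_0=M/\sfs$ and $\bb_0^{-1}=N/\sfs$,
the points of $\widetilde\calS$ over $x\in\calS$ are
$x+\im\bb_0m+\im\bb_0^{-1}m'$, with $m$ modulo $N$ and $m'$ modulo $M$. By
\eqref{eq.a}, $a^+_m$ is invariant under translation by
$\im\bb_0^{-1}\BZ^r$. So
\begin{equation}\label{eq.fibre}
f(x+\im\bb_0m+\im\bb_0^{-1}m')=f(x)\,a_m^+(x)\,a_{m'}^-(x).
\end{equation}
By \eqref{eq.GK}, $f(x)$ is the product over $j$ in \eqref{eq.C} times
$e^{-V'/\kappa}$, where
\[
V'=\sum_j\bigl(\Li_2(z_j)+\log z_j\log(1-z_j)\bigr)
-2\pi^2\sfs^2x\cdot Ax+4\pi^2\sfs^2u\cdot x .
\]
Pairing the definition of $\rho$ with $\pi\sfs x$ gives
\[
2\pi^2\sfs^2x\cdot Ax=\pi^2\sfs(2\sfs u+\im\rho)\cdot x
+\sum_j\bigl(\tfrac12\log z_j-\pi\sfs w_j\bigr)\log(1-z_j).
\]
Thus $V'=V(x)$, and $C(x)=(\im\sfs)^{-r}f(x)/\det H(x)$. The term of $x$ in
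\eqref{eq.thm1} is therefore the part of \eqref{eq.bethe} that lies over $x$.
This proves Theorem~\ref{thm.1}.\qed

\subsection{Examples}\label{sub.ex}

\emph{The integrals $\calI_{A,B}$.} Take $r=1$, $n=B$, $\ell_j=1$,
$\nu^\pm=0$, $\mu^\pm=-A/2$ and $-\Im c_{\bb_0}<\lambda<0$. Then
$\calI_{A,B}(\bb)=e^{-A\pi\im c_\bb^2}\calI(\bb)$ and $g=(-z)^A(1-z)^{-B}$.
Lemma~\ref{lem.trop} applies because $A\ne0,B$. The only zero of $H$ is
$z=A/(A-B)$, where $g=A^A(B-A)^{B-A}/B^B<1$. So the parameter is regular, and
Theorems~\ref{thm.1} and~\ref{thm.2} apply for all $M$ and $N$.

The case $(A,B)=(1,2)$ belongs to the $4_1$ knot, whose volume we denote by
$\mathrm{Vol}$. At $\bb_0=1$, Theorem~\ref{thm.2} gives
\[
\calI_{1,2}(\bb)=\frac{e^{\frac{\pi\im}6+\frac{\hbar_++\hbar_-}8}}{\sqrt3}
\Bigl(e^{\frac{\mathrm{Vol}}{2\pi}}\,\bar\varphi(\hbar_+)\bar\varphi(\hbar_-)
-e^{-\frac{\mathrm{Vol}}{2\pi}}\,\varphi(\hbar_+)\varphi(\hbar_-)\Bigr).
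\]
Here $\varphi(\hbar)=1+\bigl(\frac{11}{72\sqrt{-3}}-\frac1{12}\bigr)\hbar+\cdots$
is the series of $z=e^{\pi\im/3}$, and $\bar\varphi$ has the conjugate
coefficients. The number $11/(72\sqrt{-3})$ agrees with the series in
\cite[Sec.2.1]{GZ}.

\smallskip
\emph{A double integral.} Let $r=n=2$, $\ell_j=e_j$ and
$A=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The conditions
of Lemma~\ref{lem.trop} give
\[
\|\xi\|^2+(\xi_1+\xi_2)^2=\xi\cdot A\xi=\xi\cdot\eta=\sum_j\max(\xi_j,0)^2,
\]
which forces $\xi=\eta=0$. Take $\bb_0=1$, $w=0$, $u=-(\im,\im)$ and
$\lambda=-(\frac14,\frac14)$. The gluing equations reduce to $z_1=z_2=z$ with
$z^3+z=1$, and $\det H=(3-2z)/(1-z)^2$. Hence
\begin{multline*}
\int_{(\BR-\im/4)^2}\phi_1(x_1)\phi_1(x_2)\,
e^{-2\pi\im(x_1^2+x_1x_2+x_2^2)+2\pi(x_1+x_2)}dx_1dx_2\\
=e^{\pi\im/6}\sum_{z^3+z=1}\frac{z^2}{2z-3}\,e^{\im\R(z)/\pi},
\end{multline*}
where $\R$ is taken on a branch with $\log(1-z)=3\log z$.

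\smallskip
\emph{A solution at infinity.} Let $r=1$, $n=2$, $\ell_j=1$, $A=0$,
$\bb_0=1$, $w=0$, $u=-\im$ and $-\frac12<\lambda<0$. The gluing equation
$(1-z)^2=1$ has the single solution $z=2$. It has $H=-4$ and
$f=2e^{\pi\im/4}$, so it contributes $-e^{\pi\im/4}/(2\im)$. For
$u=-\im+\epsilon/2\pi$ the parameter is regular and there is a second
solution $z=1-e^{-\epsilon/2}$. As $\epsilon\downarrow0$ it has $f\sim z$ and
$H\sim2z$, so its contribution tends to $1/(2\im)$. Therefore
\begin{equation}\label{eq.counter}
\int_{\BR+\im\lambda}\phi_1(x)^2e^{2\pi x}dx=\frac{1-e^{\pi\im/4}}{2\im},
\end{equation}
and \eqref{eq.thm1} fails at this parameter.

\section{Proof of Theorem~\ref{thm.2}}\label{sec.taylor}

We first show that the Taylor coefficients of the integrand in $\bb$ are
derivatives with respect to the parameters of the datum \eqref{eq.hat}. Their
integrals are then residues, which we identify with products of formal
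Gaussian integrals.

\subsection{The quantum dilogarithm near a rational point}

With $\tau=\bb/\bb_0$ we have
\[
h_\pm:=N_\pm^2\hbar_\pm=\kappa(\tau^{\pm2}-1),\qquad
N_\pm\bb^{\pm1}=\sfs\tau^{\pm1}.
\]
A direct computation gives
\begin{equation}\label{eq.three}
\sum_\pm\frac1{h_\pm}=-\frac1\kappa,\qquad
\sum_\pm\frac{\tau^{\pm1}}{h_\pm}=0,\qquad
\sum_\pm\frac{\tau^{\pm2}}{h_\pm}=\frac1\kappa .
\end{equation}

\begin{lemma}\label{lem.expand}
Let $x_0\in\BC^r$ be a point where all $z_j\ne1$, and put
$\eta_\pm=2\pi(\bb^{\pm1}x-\bb_0^{\pm1}x_0)$. As power series in
$\bb-\bb_0$, with coefficients holomorphic near $x=x_0$,
\[
f_\bb(x;u(\bb),w(\bb))=f(x_0)\,\Psi^+_{x_0}(\eta_+,\hbar_+)\,
\Psi^-_{x_0}(\eta_-,\hbar_-).
\]
\end{lemma}

\begin{proof}
By \eqref{eq.three},
\[
\sum_\pm\Bigl(\frac{\eta_\pm\cdot A\eta_\pm}{2\hbar_\pm}-\mu^\pm\cdot\eta_\pm\Bigr)
=-\pi\im(x\cdot Ax-x_0\cdot Ax_0)+2\pi\im(u(\bb)\cdot x-u\cdot x_0).
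\]
So it suffices to prove, for a single factor in one variable,
\begin{equation}\label{eq.one}
\log\frac{\phi_\bb(x+w(\bb))}{\phi_{\bb_0}(x_0+w)}
=\sum_\pm\Lambda_\pm(\eta_\pm,\hbar_\pm;\theta^\pm,\nu^\pm).
\end{equation}
The coefficients of both sides in $\bb-\bb_0$ and $x-x_0$ are meromorphic in
$x_0$. So we may assume $|z|<1$.

Let $\bb^2-\bb_0^2$ tend to $0$ along the positive imaginary axis, and put
$q_\pm=\zeta_\pm e^{\hbar_\pm}$. The product formula \eqref{eq.prod} gives
\[
\log\phi_\bb(x+w(\bb))=\sum_\pm\sum_{m=1}^{N_\pm}\sum_{d\ge1}
\frac{(\zeta_\pm^m\theta^\pm e^{\eta_\pm})^d}{d}\,
\frac{e^{d(m+\nu^\pm)\hbar_\pm}}{e^{dN_\pm\hbar_\pm}-1}.
\]
In closed sectors that avoid the imaginary axis,
\[
\frac{e^{at}}{e^t-1}=\sum_{k<K}B_k(a)\frac{t^{k-1}}{k!}
+O(|t|^{K-1}e^{c|t|}).
\]
Since $|\theta^\pm|<1$, we may insert this with $t=dN_\pm\hbar_\pm$ and sum
over $d$. This is the standard expansion at roots of unity; compare
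\cite{GZn}. It gives the series $\sum_\pm\Lambda_\pm$, together with the
terms with $k+l\le1$ that were omitted from $\Lambda_\pm$. As the left side
is holomorphic at $\bb_0$, this asymptotic series is its Taylor series.

The omitted terms with $(k,l)=(1,0)$ are constant. By the distribution
relation
\begin{equation}\label{eq.dist}
\sum_{m=1}^{N_\pm}\Li_a(\zeta_\pm^m\theta^\pm)=N_\pm^{1-a}\Li_a(z),
\end{equation}
those with $k=0$ add up to
$\sum_\pm(\Li_2(z)+N_\pm\eta_\pm\Li_1(z))/h_\pm$. This is independent of $x$
and $\bb$ by \eqref{eq.three}. So \eqref{eq.one} holds up to a constant. At
$x=x_0$ both sides are $O(\bb-\bb_0)$, so the constant is zero.
\end{proof}

\begin{lemma}\label{lem.weyl}
For every $k$ there is a differential operator $P_k\in\BC[x,\partial_x]$ with
$\partial_\bb^k\phi_\bb(x)|_{\bb=1}=P_k\phi_1(x)$.
\end{lemma}

\begin{proof}
Let $z=e^{2\pi x}$ and $v=z/(1-z)$. The polylogarithms of index $\le0$ are
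polynomials in $v$. By \eqref{eq.one} with $x=x_0$ and $\nu^\pm=0$, the
derivative in question lies in $\phi_1\,\BC[x,v]$. It is holomorphic for
$\Im x<0$. We show that every
\[
F=\phi_1\sum_{l\le m}p_l(x)v^l,\qquad p_l\in\BC[x],
\]
that is holomorphic for $\Im x<0$ lies in $\BC[x,\partial_x]\phi_1$. We use
induction on $m$, the case $m=0$ being clear.

At $x=-\im j$ with $j\ge1$, the function $\phi_1$ vanishes to order $j-1$ and
$v$ has a simple pole. So $p_m(-\im j)=0$ for $j=1,\dots,m$. On the other
hand, $\phi_1'=2\pi(1-\im x)v\phi_1$ and $v'=2\pi v(1+v)$, which give
\[
\phi_1^{(m)}=\phi_1\Bigl((2\pi)^mv^m\prod_{j=1}^m(j-\im x)
+\text{lower powers of }v\Bigr).
\]
Subtracting a polynomial multiple of $\phi_1^{(m)}$ from $F$ lowers $m$ and
preserves holomorphy for $\Im x<0$.
\end{proof}

\subsection{Residues and formal Gaussian integrals}

Let $\gamma=(\gamma_1,\dots,\gamma_r)$ be holomorphic coordinates centered at
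a point of $\BC^r$, whose standard coordinate we call $y$. A \emph{symbol} is
a function
\[
S(y,p)=\sum_aQ_a(y)\,p^ae^{p\cdot\gamma(y)},\qquad p\in\BC^r,
\]
where the sum over $a\in\BN^r$ is finite and the $Q_a$ are holomorphic germs
at that point. Its residue is
\[
\Res S=\frac1{(2\pi\im)^r}\oint_{|\gamma_1|=\dots=|\gamma_r|=\epsilon}
\sum_aQ_a(y)\,\partial_\gamma^a\Bigl(\frac1{\gamma_1\cdots\gamma_r}\Bigr)dy .
\]
The torus is oriented so that $\Res(Qe^{p\cdot\gamma})$ is the value of
$Q/\det(\partial\gamma/\partial y)$ at the center.

\begin{lemma}\label{lem.res}
We have $\Res\partial_{y_k}S=\Res\partial_{p_k}S=0$. If $Q_a$ and $\gamma$
depend holomorphically on a parameter, then $\Res$ commutes with
differentiation in that parameter.
\end{lemma}

\begin{proof}
The substitution
$p^ae^{p\cdot\gamma}=\partial_\gamma^ae^{p\cdot\gamma}\mapsto
\partial_\gamma^a(\gamma_1\cdots\gamma_r)^{-1}$ respects the chain rule. So
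it commutes with derivatives in $y$ and in the parameter. The claim for
$\partial_{y_k}$ follows from Stokes' theorem. The claim for the parameter
follows because the torus may be kept fixed under small variations. Finally,
$\partial_{p_k}(p^ae^{p\cdot\gamma})=\partial^a_\gamma(\gamma_ke^{p\cdot\gamma})$
is sent to $\partial_\gamma^a\bigl(\gamma_k/(\gamma_1\cdots\gamma_r)\bigr)$.
This has no pole along $\gamma_k=0$, so its contribution vanishes.
\end{proof}

The next lemma is a form of the known relation between K.~Saito's higher
residue pairing and oscillatory integrals \cite{Sa,Ph}. We include a proof.
Let $\calO$ be the ring of holomorphic germs at $0\in\BC^r$. Let
$U=\frac12y\cdot Hy+U_3\in\calO$, with $H$ symmetric and invertible and
$U_3=O(y^3)$. Fix $y_0\in\BC^r$ and put
\begin{equation}\label{eq.ypm}
P=y_0+\kappa p,\qquad y_\pm=\tau^{\pm1}(y+P)-P .
\end{equation}

\begin{lemma}\label{lem.gauss}
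For $\alpha_\pm\in\calO[\![h]\!]$, the product
$\prod_\pm\alpha_\pm(y_\pm,h_\pm)e^{U(y_\pm)/h_\pm}$ is a power series in
$\tau-1$ whose coefficients are symbols with $\gamma=\nabla U$. Its residue,
taken coefficientwise, is
\[
\frac1{\det H}\prod_\pm\langle\alpha_\pm e^{U/h}\rangle\big|_{h=h_\pm},
\]
where the bracket is \eqref{eq.FGI} in the variables $(y,h)$.
\end{lemma}

\begin{proof}
We have $y_\pm-y=(\tau^{\pm1}-1)(y+P)$. By Taylor's formula and
\eqref{eq.three}, $\sum_\pm U(y_\pm)/h_\pm$ is a power series in $\tau-1$
with coefficients polynomial in $p$. Its constant term is
\[
\bigl((y+P)\cdot\nabla U-U\bigr)/\kappa
=p\cdot\nabla U+\bigl((y+y_0)\cdot\nabla U-U\bigr)/\kappa .
\]
This proves the first claim.

Let $B(\alpha_+,\alpha_-)$ be the residue, and let $B'(\alpha_+,\alpha_-)$ be
its claimed value. Both are bilinear, with $h$ acting as $h_+$ in the first
argument and as $h_-$ in the second. On functions of $(y_+,y_-)$ we have
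\[
\partial_{p_k}+\kappa(\tau^{\pm1}-1)\partial_{y_k}=h_\pm\,\partial_{y_{\pm,k}} .
\]
By Lemma~\ref{lem.res}, $B$ vanishes when either argument lies in the image
of one of the operators $h\partial_k+\partial_kU$. So does $B'$, by
integration by parts in \eqref{eq.FGI}. The $\partial_kU$ generate the
maximal ideal of $\calO$. By induction on the order in $h$, every element of
$\calO[\![h]\!]$ is congruent to an element of $\BC[\![h]\!]$ modulo the sum
of these images. Hence $B=cB'$, where $c=B(1,1)/B'(1,1)\in\BC[\![\tau-1]\!]$.

Replace $U_3$ by $\sigma U_3$ with $\sigma\in\BC$. By Lemma~\ref{lem.res},
\[
\partial_\sigma B(1,1)=B(U_3,1)/h_++B(1,U_3)/h_- ,
\]
and $B'$ satisfies the same equation. So $c$ is independent of $\sigma$. For
$\sigma=0$, Equation \eqref{eq.three} gives
\[
\sum_\pm\frac{y_\pm\cdot Hy_\pm}{2h_\pm}
=p\cdot Hy+\frac{(y+2y_0)\cdot Hy}{2\kappa}.
\]
Then $B(1,1)=1/\det H=B'(1,1)$, and so $c=1$.
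\end{proof}

\subsection{Conclusion of the proof}

Let $\mathcal M$ be the linear span of all partial derivatives of
$\hat f_1(x/\sfs;\hat u',\hat w')$ with respect to $\hat u'$ and $\hat w'$,
taken at the point $(\hat u,\hat w)$ that corresponds to $(\bb_0,u,w)$.
Derivatives in $\hat u'$ multiply by polynomials in $x$, and derivatives in
$\hat w'$ differentiate the individual factors $\phi_1$. By \eqref{eq.hat},
Lemma~\ref{lem.weyl} and the chain rule, every Taylor coefficient of
$f_\bb(x;u(\bb),w(\bb))$ at $\bb_0$ lies in $\mathcal M$.

Let $x_0\in\BC^r$ represent a point of $\widetilde\calS$, and put
$y=2\pi\sfs(x-x_0)$. Let $\gamma=\log g$ be the branch that vanishes at
$x_0$, so that $\partial\gamma/\partial y=H$. For parameters near
$(\hat u,\hat w)$ and $p\in\BZ^r$, translation of $x$ by $\im\sfs p$
multiplies $\hat f_1$ by $e^{p\cdot\log\hat g}$. Differentiating in the
parameters shows that each $F\in\mathcal M$ has a symbol $S_{F,x_0}$ with
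\[
F(x+\im\sfs p)=S_{F,x_0}(y,p)\qquad(p\in\BZ^r).
\]
This symbol is unique, since $\BZ^r$ is Zariski dense.

By Lemmas~\ref{lem.b1} and~\ref{lem.hat}, for all parameters near
$(\hat u,\hat w)$ the integral of $\hat f_1(x/\sfs)$ is $(\im\sfs)^{-r}$
times the sum of the residues of the symbols
$\hat f_1e^{p\cdot\log\hat g}$. Differentiating this identity with
Lemma~\ref{lem.res} gives
\begin{equation}\label{eq.resM}
\int_{\BR^r+\im\lambda}F(x)\,dx
=(\im\sfs)^{-r}\sum_{x_0\in\widetilde\calS}\Res S_{F,x_0},
\qquad F\in\mathcal M .
\end{equation}

We compute the symbols of the Taylor coefficients. By \eqref{eq.dist},
\[
\Psi^\pm_{x_0}(y/N_\pm,h/N_\pm^2)=\alpha_\pm(y,h)\,e^{U(y)/h},
\qquad\alpha_\pm\in\calO[\![h]\!],
\]
with the same function for both signs:
\[
U(y)=\tfrac12y\cdot Ay+\sum_j\sum_{l\ge2}\Li_{2-l}(z_j)\frac{(\ell_j\cdot y)^l}{l!}.
\]
It satisfies $\nabla U=\gamma$. Now apply Lemma~\ref{lem.expand} at the point
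$x+\im\sfs p$, with base point $x_0+\im\sfs p$, where $p\in\BZ^r$. This
change of base point preserves the $\theta_j^\pm$, and hence $\Psi^\pm$. It
preserves $f(x_0)$ because $g(x_0)=1$. The quantities $N_\pm\eta_\pm$ become
the $y_\pm$ of \eqref{eq.ypm}, with $y_0=2\pi\sfs x_0$. So the generating
series of the symbols is $f(x_0)$ times the product in
Lemma~\ref{lem.gauss}.

The bracket \eqref{eq.FGI} is unchanged by the rescaling
$(\eta,\hbar)=(y/N_\pm,h/N_\pm^2)$. By Lemma~\ref{lem.conv} we may
differentiate in $\bb$ under the integral sign. So \eqref{eq.resM} and
Lemma~\ref{lem.gauss} show that the Taylor series of $\calI(\bb)$ is
\[
(\im\sfs)^{-r}\sum_{x\in\widetilde\calS}\frac{f(x)}{\det H(x)}\,
\varphi_x^+(\hbar_+)\,\varphi_x^-(\hbar_-).
\]
The series $\varphi_x^\pm$ depends on $x$ only through the $\theta_j^\pm$,
which are invariant under translation by $\im\bb_0^{\mp1}\BZ^r$. Grouping the
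terms by \eqref{eq.fibre} gives \eqref{eq.thm2}.\qed

\section{Proof of Theorem~\ref{thm.3}}\label{sec.all}

A suitable $(\dot u,\dot w)$ exists, because the lowest homogeneous part of
the Taylor series of $\Delta$ at $(u,w)$ cannot vanish on all of $\BZ^{r+n}$.
On the line \eqref{eq.line}, $\Delta$ is a nonzero Laurent polynomial in
$e^\epsilon$. So for small $\epsilon\ne0$ the parameter is regular and lies
in $\calD$.

The coordinates $X_k=e^{2\pi\sfs x_k}$ of the solutions are algebraic
functions of $e^\epsilon$. Hence for small $\epsilon>0$ the solutions form
finitely many branches, on which $X_k$, $z_j$, $1-z_j$ and $\det H$ are
nonzero Puiseux series in $\epsilon$. In case (b), the numbers
$e^{2\pi\sfs u_k}=e^{2\pi\im(M\mu_k^++N\mu_k^-)}$ and $e^{2\pi\sfs w_j}$ at
$\epsilon=0$ are roots of unity. These Puiseux series then have algebraic
coefficients.

Let $K=\BC$ in case (a) and $K=\BK$ in case (b). Let $\calE$ be the ring of
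functions that have an asymptotic expansion, as $\epsilon\downarrow0$, of the
form
\[
\sum_{a\in\frac1d\BZ,\ a\ge a_0}P_a(\log\epsilon)\,\epsilon^a,
\qquad P_a\in K[T],
\]
for some $d$ and $a_0$. If $E\in\calE$ tends to $0$, then $e^E\in\calE$. For
each of the above Puiseux series $Z$, it follows that
\begin{equation}\label{eq.power}
\log Z\in\calE,\qquad Z^{a+a'\epsilon/\pi\im}\in\calE\quad(a,a'\in\BQ).
\end{equation}
If instead $a\in\BC$ and $K=\BC$, the power lies in $\epsilon^c\calE$ for
some $c\in\BC$.

Fix a branch of solutions, and choose all logarithms continuously along it.
We examine the factors of its term in \eqref{eq.thm2}.

The factors $1/\det H$ and $a_m^\pm$, and the product over $j$ in
\eqref{eq.C}, are Puiseux series, with algebraic coefficients in case (b).
The coefficients of $\varphi^\pm$ are polynomials over $\BQ$ in $\mu^\pm$,
$\nu^\pm$, the entries of $H^{-1}$ and the values
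$\Li_0(\zeta_\pm^m\theta_j^\pm)$. Also
$\hbar_\pm\in\pi\Qbar[\![\bb-\bb_0]\!]$, and $\pi\in\BK$. So all these
factors contribute elements of $\calE$.

By \eqref{eq.V}, $e^{-V/\kappa}$ is a product of a root of unity, the factors
$e^{-\R(z_j)/\kappa}$, and powers of the $X_k$ and $1-z_j$ as in
\eqref{eq.power}. The exponents $a$ are rational in case (b). Write $z=z_j$,
and let $z(0)\in\mathbb P^1$ be its limit. We claim that
\begin{equation}\label{eq.Rlim}
\R(z)=\R(z(0))+\pi\im\bigl(a\log z+a'\log(1-z)\bigr)+a''\pi^2+E,
\end{equation}
with $a,a',a''\in\BQ$, $E\in\calE$ and $E\to0$. A change of branch of $\R$
only changes $a$, $a'$ and $a''$. If $z(0)\ne0,1,\infty$, the claim is
Taylor's formula, since
\[
\R'(z)=-\frac12\Bigl(\frac{\log(1-z)}z+\frac{\log z}{1-z}\Bigr).
\]
If $z(0)=0$, it follows from the power series of $\Li_2(z)$ and $\log(1-z)$.
The cases $z(0)=1$ and $z(0)=\infty$ reduce to this one, because
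$\R(z)+\R(1-z)$ and $\R(z)+\R(1/z)$ are rational combinations of $\pi^2$,
$\pi\im\log z$ and $\pi\im\log(1-z)$. By \eqref{eq.power} and
\eqref{eq.Rlim},
\[
e^{-\R(z)/\kappa}\in e^{-\R(z(0))/\kappa}\,\calE .
\]

Thus the contribution of the branch to the coefficient of $(\bb-\bb_0)^k$
lies in
\[
\epsilon^c\exp\Bigl(-\frac1\kappa\sum_j\R(z_j(0))\Bigr)\,\calE ,
\]
with $c=0$ in case (b). By Theorem~\ref{thm.2}, the sum of these
contributions is the Taylor coefficient of the deformed integral. By
Lemma~\ref{lem.conv}, it tends to the Taylor coefficient of $\calI(\bb)$ as
$\epsilon\to0$. A finite linear combination of the functions
$\epsilon^a(\log\epsilon)^l$ with $\Re a\le0$ can tend to zero only if it is
trivial. So the limit is the sum of the constant terms. This proves (a).

In case (b), the constant term of an element of $\calE$ lies in $\BK$, and
$-1/\kappa=\im/(2\pi MN)$. As equations in the $X_k$, the gluing equations
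depend on $(M,N)$ only through the parity of $MN$ and the roots of unity
$e^{2\pi\sfs u_k}$, $e^{2\pi\sfs w_j}$. For fixed rational $\mu^\pm$ and
$\nu^\pm$ there are finitely many possibilities. Choose one direction
$(\dot u,\dot w)$ for each, and let $\Sigma$ be the set of all the resulting
limits $(z_1(0),\dots,z_n(0))$. This proves (b).\qed

\appendix

\section{Properties of the quantum dilogarithm}\label{sec.QDL}

The standard facts below can be found in \cite[App.A]{AK} and
\cite[App.A]{GK}. For $\Im\bb^2>0$, with $q=e^{2\pi\im\bb^2}$ and
$\tilde q=e^{-2\pi\im\bb^{-2}}$,
\begin{equation}\label{eq.prod}
\phi_\bb(x)=\frac{(qe^{2\pi\bb x};q)_\infty}{(e^{2\pi x/\bb};\tilde q)_\infty}.
\end{equation}
This function continues meromorphically to $\Re\bb>0$. Counted with
multiplicity, its poles are $\im\bb\BN+\im\bb^{-1}\BN$ and its zeros are
$-2c_\bb-\im\bb\BN-\im\bb^{-1}\BN$, where $\BN=\{0,1,2,\dots\}$. It satisfies
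\begin{gather}
\phi_\bb(x+\im\bb^{\pm1})
=\frac{\phi_\bb(x)}{1-e^{2\pi\im\bb^{\pm2}}e^{2\pi\bb^{\pm1}x}},
\label{eq.shift}\\
\Phi_\bb(x)\Phi_\bb(-x)=\Phi_\bb(0)^2e^{\pi\im x^2}.\label{eq.inv}
\end{gather}
As $\Re x\to-\infty$ we have $\Phi_\bb(x)\to1$, uniformly on horizontal
strips and locally uniformly in $\bb$.

We also need the multiplication formula, which is classical for the double
sine function \cite{KK}:
\begin{equation}\label{eq.mult}
\phi_\bb(x)=\prod_{m=0}^{N-1}\prod_{m'=0}^{M-1}
\phi_{\bb/\bb_0}\Bigl(\frac{x-\im\bb m-\im\bb^{-1}m'}{\sfs}\Bigr).
\end{equation}
To check it, apply \eqref{eq.prod} to each factor on the right. For fixed
$m$, the product of the numerators over $m'$ is
$(q^{N-m}e^{2\pi\bb x};q^N)_\infty$. For fixed $m'$, the product of the
denominators over $m$ is $(\tilde q^{m'}e^{2\pi x/\bb};\tilde q^M)_\infty$.
The remaining products give \eqref{eq.prod}.

\begin{lemma}\label{lem.conv}
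Suppose that $\Im w_j+\ell_j\cdot\lambda<0$ for all $j$. Then
$(u,w)\in\calD$ if and only if
\[
E(\xi)=(\Im u-A\lambda)\cdot\xi+\sum_j
\bigl(\Im c_{\bb_0}+\Im w_j+\ell_j\cdot\lambda\bigr)\max(\ell_j\cdot\xi,0)
\]
is positive for all nonzero $\xi\in\BR^r$. Consequently $\calD$ is open and
convex. The integrand of \eqref{eq.I} decays exponentially, locally uniformly
in $(\bb,u,w)$ near $\{\bb_0\}\times\calD$, and so $\calI$ is holomorphic
there.
\end{lemma}

\begin{proof}
The limit $\Phi_\bb\to1$ and \eqref{eq.inv} give
$|f(\xi+\im\lambda)|=O(e^{-2\pi E(\xi)})$. They give the reverse bound
outside the slabs $|\ell_j\cdot\xi+\Re w_j|<1$. The upper bound is locally
uniform in $(\bb,u,w)$, with a function $E$ whose coefficients depend
continuously on these variables. If $E$ is positive on the unit sphere, this
gives the stated decay.

Suppose that $E(\xi_0)\le0$ for some $\xi_0\ne0$. Consider balls of a fixed
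large radius centered at $t\xi_0$, with $t\to\infty$. The function $E$ is
bounded above on them, and the slabs cover at most half of each. So the
integral of $|f|$ diverges.

Finally, $E(\xi)$ is affine in $(\Im u,\Im w)$ for each $\xi$, which gives
convexity.
\end{proof}

\end{document}
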